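\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\sm}{\mathsf{s}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rP}{\xrightarrow{P}}

\title{The LASSO with Non-linear, Non-Gaussian Measurements is Equivalent to One with Linear Gaussian Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

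\begin{document}
\maketitle

\begin{abstract}
A structured signal is estimated by the Generalized LASSO from $m$ independent pairs $(a_i,y_i)\in\R^n\times\R$, with $m$ proportional to $n$. Thrampoulidis, Abbasi and Hassibi showed that if the $a_i$ are standard Gaussian and $y_i=g_i(a_i^Tx_0)$, then the error is asymptotically that of a linear model. We determine how much Gaussianity this requires. Let $a$ be isotropic, let $y$ depend on $a$ in any way, and let $y^2$ and the squared marginals of $a$ be uniformly integrable. We prove that the LASSO is equivalent to a linear Gaussian one, for every response and every regularizer, \emph{if and only if} the quadratic forms $a^TMa/n$ concentrate. This is the condition behind the Marchenko--Pastur law. No independence between coordinates and no central limit theorem for the marginals is assumed. On bounded sets the regularizer is an arbitrary function, and for convex regularizers we obtain the precise error. Behind these results is a universality law for the minimum singular value restricted to an arbitrary set, convex or not. The main step is to show that the directions in which $a$ fails to be Gaussian have negligible Gaussian width.
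\end{abstract}

\section{Introduction}

\subsection{Problem Setup}

\subsubsection{Non-linear Measurements}
We observe $m$ independent copies $(a_i,y_i)$ of a pair $(a,y)\in\R^n\times\R$. The $a_i^T$ are the rows of a matrix $A$, and $\mathbf y=(y_1,\dots,y_m)^T$. The standard example is the single-index model
\begin{equation}\label{eq:sim}
y_i=g_i(a_i^Tx_0),\qquad \|x_0\|=1,
\end{equation}
where the $g_i$ are independent copies of a random link function $g$, such as a noisy quantizer. Throughout, $\|\cdot\|$ is the Euclidean norm.

\subsubsection{Structured Signals and the Generalized LASSO}
Prior knowledge about the signal enters through a regularizer $f$. The Generalized LASSO ignores the link and minimizes
\begin{equation}\label{eq:lasso}
\Lc(x):=\Phi\Big(\frac{\|\mathbf y-Ax\|}{\sqrt m}\Big)+f(x).
\end{equation}
Here $\Phi(t)=t_+$ gives the square-root LASSO and $\Phi(t)=t_+^2/2$ gives the usual one. We treat both, and we absorb the regularization parameter into $f$.

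\subsubsection{How Gaussian Must the Measurements Be?}
Suppose that $a\sim\Nn(0,I_n)$ in \eqref{eq:sim}, and set
\begin{equation}\label{eq:mu}
\mu=\E[\gamma g(\gamma)],\qquad \sigma^2=\E(g(\gamma)-\mu\gamma)^2,\qquad\gamma\sim\Nn(0,1).
\end{equation}
Brillinger \cite{Bri} showed that least squares estimates $\mu x_0$, and Plan and Vershynin \cite{PV} bounded the error of the constrained LASSO. Thrampoulidis, Abbasi and Hassibi \cite{TAH} then found the exact asymptotic error for convex regularizers whose Moreau envelopes have a limit. It equals the error for the linear measurements $\mu a_i^Tx_0+\sigma z_i$ with Gaussian noise $z_i$.

Their proof uses Gaussianity twice: to make the part of $A$ orthogonal to $x_0$ independent of $\mathbf y$, and to apply Gordon's inequality. Neither step is available for other measurement vectors. This paper asks for which laws of $(a,y)$ the conclusion survives.

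\subsection{Summary of Contributions}
Normalize $\E aa^T=I_n$. The parameters that replace $\mu x_0$ and \eqref{eq:mu} are those of the best linear fit,
\begin{equation}\label{eq:xstar}
x_*:=\E[ya],\qquad \sigma^2:=\E(y-a^Tx_*)^2 .
\end{equation}
Under uniform integrability of second moments we prove the following.

\begin{center}
\emph{The Generalized LASSO behaves, for every response and every regularizer, as if the measurement vectors were Gaussian and $y_i=a_i^Tx_*+\sigma z_i$, if and only if the quadratic forms of $a$ concentrate.}
\end{center}

Theorem \ref{thm:equiv} gives the equivalence, for optimal values and for solutions. Theorem \ref{thm:error} gives the error for convex $f$, with no separability, smoothness, strong convexity or limiting assumption on $f$. Both follow from Theorem \ref{thm:rsv}, which says that $\inf_{w\in T}\|Aw\|$ is universal for every bounded set $T$. Theorem \ref{thm:nec} is the converse. The results cover i.i.d.\ entries with only a finite variance, all isotropic log-concave vectors, and tensor (lifted) measurements.

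The difficulty is that $a^Tw$ need not be close to Gaussian, and an arbitrary $f$ can push the solution into exactly those directions. We measure the defect of Gaussianity in a direction by a seminorm, built from Stein's identity. We then prove that concentration of quadratic forms makes this seminorm small on a random direction (Proposition \ref{prop:stein}). By duality, every vector splits into a Gaussian direction and a remainder that lies near a fixed set of $e^{o(n)}$ points. The first part can be replaced row by row. The second can be frozen by a union bound, and the Euclidean loss then sees only its length.

The limits of the results are as follows. They hold in probability, in the proportional regime, and we give no rate. They concern losses that depend on the Euclidean norm of the residual. Uniform integrability cannot be deleted (Section \ref{sec:general}), but we do not claim that it is necessary for each individual law.

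\subsection{Discussion of Relevant Literature}

\textbf{Gaussian Measurement Vectors.}
Precise results go back to \cite{BM,Sto,TOH} for linear measurements and to \cite{TAH} for non-linear ones. See \cite{TAH18,CMW} for later developments. Our passage from optimal values to the error follows these works. For non-Gaussian vectors, error bounds around $x_*$ that hold up to constants appear in \cite{GK}.

\vspace{4pt}
\textbf{Independent Entries.}
Oymak and Tropp \cite{OT} proved universality of the restricted minimum singular value for independent symmetric entries with more than four moments. Their two-sided statement concerns convex sets. Universality of regularized regression estimators is studied in \cite{PH,HS}. Our decomposition is a coordinate-free counterpart of the separation into large and small coordinates used in \cite{OT}.

\vspace{4pt}
\textbf{Dependent Entries.}
Abbasi, Salehi and Hassibi \cite{ASH} consider noiseless recovery with sub-exponential vectors and separable penalties. Montanari and Saeed \cite{MS} allow non-convex problems with sub-Gaussian vectors, but assume a central limit theorem for $a^Tx$ uniformly over the feasible set; see also \cite{HL}. Our replacement step uses their free energy and their polynomial approximation of the logarithm. For random features, Wen, Hu, Lu, Fan and Misiakiewicz \cite{Wen} condition on a known low-dimensional non-Gaussian component, and observe that it has no effect under the squared loss.

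Two recent works are the closest to ours. Koehler and Sohn \cite{KS} prove universality of the optimal value of least squares over convex domains, by means of self-concordant barriers. They need no central limit theorem, and they assume a variance bound for quadratic functions of the features. Zhang, Louart, Tiomoko and Liao \cite{ZLTL} characterize the minimizer for smooth Lipschitz losses, with an $\ell_1$ or strongly convex penalty, under a dimension-free Poincar\'e inequality for $(a,y)$. They also use an auxiliary Gaussian field to obtain a conditional Gaussian approximation. Both arguments rely on convexity. To our knowledge, no earlier result covers arbitrary sets and regularizers under concentration of quadratic forms, or gives a necessary and sufficient condition.

\vspace{4pt}
\textbf{Random Matrices and Localization.}
Yaskov \cite{Yas} showed that concentration of quadratic forms is equivalent to the Marchenko--Pastur law for all orthogonal projections of $a$. The proof of our converse is his resolvent argument. Chafa\"i and Tikhomirov \cite{CT} obtained the sharp lower bound on the smallest singular value under hypotheses close to ours. That is the case in which $T$ is the whole sphere. The proof of Proposition \ref{prop:stein} uses Eldan's stochastic localization \cite{Eld20}, in the Gaussian-channel form of El Alaoui and Montanari \cite{EM}. The idea of measuring a set of gradients by its Gaussian width comes from \cite{Eld18}.

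\section{Results}

\subsection{Modeling Assumptions}

\textbf{Asymptotics.} We let $n\to\infty$ with $m/n\to\delta\in(0,\infty)$. The law of $(a,y)$, the regularizer and all sets may depend on $n$. They do not depend on the sample, so a random signal is handled by conditioning on it. A sequence of sets is \emph{bounded} if it lies in balls of a fixed radius about the origin. We write $\Bb$ for the unit ball and $h$ for a standard Gaussian vector that is independent of everything else.

\vspace{4pt}
\textbf{Measurements.} We assume $\E aa^T=I_n$. The mean of $a$ need not vanish. The two conditions we use are:
\begin{itemize}
\item[(Q)] $\displaystyle \Delta_n:=\sup_{\|M\|_{\rm op}\le1}\frac1n\,\E\big|a^TMa-\tr M\big|\to0$.
\item[(U)] The variables $y^2$ and $(a^Tv)^2$, over all $n$ and all unit vectors $v$, are uniformly integrable.
\end{itemize}
For example, bounded moments of order $2+\eps$ imply (U). Since $\|x_*\|^2+\sigma^2=\E y^2$, both $x_*$ and $\sigma$ are bounded under (U).

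\vspace{4pt}
\textbf{Regularizer.} The function $f$ takes values in $(-\infty,+\infty]$. It is convex only where we say so. If $\E aa^T=\Sigma$ is any invertible matrix, the results therefore apply to $\Sigma^{-1/2}a$ and $f(\Sigma^{-1/2}\,\cdot)$, with errors measured in the norm $\|\Sigma^{1/2}\cdot\|$.

\vspace{4pt}
\textbf{The linear model.} Let $G\in\R^{m\times n}$ and $z\in\R^m$ have independent $\Nn(0,1)$ entries. We write $\Lc^\lin$ for the objective \eqref{eq:lasso} with $(A,\mathbf y)$ replaced by $(G,\,Gx_*+\sigma z)$.

\subsection{General Result}\label{sec:general}

We say that a sequence of sets $D$ \emph{traps} $\Lc$ if, for some $c>0$,
\[
\Pb\Big(\inf_{x\notin D}\Lc(x)>\inf_x\Lc(x)+c\Big)\to1 .
\]
In that case all exact and approximate minimizers lie in $D$ with probability tending to one.

\begin{thm}[Non-linear $=$ Linear]\label{thm:equiv}
Assume (Q) and (U).
\begin{itemize}
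\item[(i)] For every bounded sequence of sets $S$, and every $f$ with $\inf_Sf$ finite, there are numbers $v_n$ such that
\[
\inf_S\Lc-v_n\rP0\qquad\text{and}\qquad\inf_S\Lc^\lin-v_n\rP0 .
\]
\item[(ii)] Let $f$ be closed, proper and convex, or let $f$ be bounded below with a nonempty bounded domain. Then a bounded sequence of sets traps $\Lc$ if and only if it traps $\Lc^\lin$.
\end{itemize}
\end{thm}

Taking $D=\{x:|\,\|x-x_*\|-\alpha|<\eps\}$ in (ii) shows that the two problems have the same error. For convex $f$ we can compute it. Given $\tau,\beta>0$, define the random vector
\begin{equation}\label{eq:what}
\hat w:=\arg\min_w\Big\{\frac{\beta}{2\tau}\Big\|w-\frac{\tau h}{\sqrt m}\Big\|^2+f(x_*+w)\Big\},
\end{equation}
and consider the following system in the three scalars $\tau,\beta,t$:
\begin{equation}\label{eq:fp}
\tau^2=\sigma^2+\E\|\hat w\|^2,\qquad t=\tau-\frac{\E[h^T\hat w]}{\sqrt m},\qquad \beta\in\partial\Phi(t).
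\end{equation}
For $\Phi(t)=t_+$ these are the stationarity conditions of the scalar program in \cite[Thm.~II.2]{TAH}, written at finite $n$.

\begin{thm}[Precise Error Formula]\label{thm:error}
Assume (Q) and (U), and let $f$ be closed, proper and convex. Suppose that $(\tau,\beta,t)$, which may depend on $n$, satisfies the inclusion in \eqref{eq:fp} and the two equations up to $o(1)$. Suppose also that $\sigma,\beta\ge c$ and $\tau\le C$ for positive constants $c,C$. Then $\Lc$ has a minimizer with probability tending to one. Uniformly over its minimizers $\hat x$,
\[
\|\hat x-x_*\|^2-(\tau^2-\sigma^2)\rP0,\qquad \psi(\hat x)-\E\psi(x_*+\hat w)\rP0
\]
for every sequence of $1$-Lipschitz functions $\psi:\R^n\to\R$.
\end{thm}

Some non-degeneracy condition is needed here, even for Gaussian $A$. If $f=0$ and $\delta<1$, the minimizers form an affine space and the error is not determined.

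Both theorems rest on a statement about the matrix alone. For a matrix $B$ with $m$ rows and a nonempty set $T$, put
\[
\sm(B,T):=\inf_{w\in T}\frac{\|Bw\|}{\sqrt m},\qquad \Ec(T):=\E\inf_{w\in T}\Big(\|w\|-\frac{h^Tw}{\sqrt m}\Big)_+ .
\]

\begin{thm}[Restricted Singular Values]\label{thm:rsv}
Let the rows of $B\in\R^{m\times n}$ be independent copies of a vector $b$ with $\E bb^T=I_n$. Assume that $b$ satisfies (Q) and the part of (U) that concerns marginals. Then
\begin{equation}\label{eq:rsv}
\sup_{\emptyset\ne T\subset\Bb}\ \E\big|\sm(B,T)^2-\E\,\sm(G,T)^2\big|\to0 .
\end{equation}
Moreover, $\sm(B,T)\ge\Ec(T)-o_P(1)$ for every bounded sequence of nonempty sets, and $\sm(B,T)=\Ec(T)+o_P(1)$ if the sets are convex.
\end{thm}

Condition (Q) is needed even for linear measurements and ridge regression.

\begin{thm}[Necessity]\label{thm:nec}
Let $\E aa^T=I_n$, let $y\sim\Nn(0,1)$ be independent of $a$, and let $\Phi(t)=t_+^2/2$. Suppose that the conclusion of Theorem \ref{thm:equiv}(i) holds whenever $f=\frac\kappa2\|\cdot\|^2$ with $\kappa>0$ fixed and $S$ is a centered ball of fixed radius in a subspace. Then (Q) holds.
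\end{thm}

Neither half of (U) can be deleted. First, let $a$ have independent coordinates, all Gaussian except the first, which equals $\pm n$ with probability $n^{-2}/2$ each and is otherwise zero. Then (Q) holds, but the first column of $A$ vanishes with probability tending to one. Second, let $\Omega$ be an event of probability $p=n^{-1/2}$, and take $a=\one_{\Omega^c}h/\sqrt{1-p}$ and $y=\one_\Omega/\sqrt p$. Then $x_*=0$, $\sigma=1$ and $A^T\mathbf y=0$. For $\delta>1$ least squares has error zero, while its squared error in the linear model tends to $1/(\delta-1)$.

The four theorems are proved in Appendices \ref{app:rsv}--\ref{app:nec}.

\subsection{Examples}\label{sec:ex}

\subsubsection{Gaussian Vectors}
In the model \eqref{eq:sim} with Gaussian $a$ and a fixed square-integrable link, (Q) and (U) hold, $x_*=\mu x_0$, and $\sigma$ is given by \eqref{eq:mu}. This is the setting of \cite{TAH}.

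\subsubsection{Independent Entries with Finite Variance}
Let the entries of $a$ be i.i.d.\ from a fixed law with mean zero and variance one. Then $a$ satisfies (Q) and its part of (U). Suppose in addition that \eqref{eq:sim} holds with $\|x_0\|_\infty\to0$, that $g$ is almost surely continuous almost everywhere, and that $y^2$ is uniformly integrable. Then $\|x_*-\mu x_0\|\to0$ and $\sigma^2$ tends to the value in \eqref{eq:mu}. Both claims are proved in Appendix \ref{app:ex}. In particular, the Gaussian error formulas for quantized measurements hold with the same $\mu$ and $\sigma$.

For localized $x_0$ the theorems still apply, but $x_*$ need not be parallel to $x_0$. With Rademacher entries, $g=\mathrm{sign}$ and $x_0\propto(2,1,0,\dots,0)$, one has $x_*=(1,0,\dots,0)$.

\subsubsection{Dependent Entries}
Isotropic log-concave vectors satisfy (Q) by \cite{PP}. So do the vectors $(\xi_{j_1}\cdots\xi_{j_k})_{j_1<\dots<j_k}$, for fixed $k$ and independent standardized $\xi_j$ with bounded fourth moments \cite{BVZ}. In both cases the marginals have bounded fourth moments, by Borell's lemma and by hypercontractivity respectively. The theorems thus apply to any response with uniformly integrable square.

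\subsubsection{Sparse Recovery}
Take $\Phi(t)=t_+$ and $f=\lambda\|\cdot\|_1/\sqrt m$. Let $X$ follow the empirical law of the entries of $\sqrt n\,x_*$, let $\eta(\cdot\,;\cdot)$ denote soft thresholding, and put $\kappa=\tau\sqrt{n/m}$. With $\hat X=\eta(X+\kappa\gamma;\kappa\lambda/\beta)$ and $\delta=m/n$, the system \eqref{eq:fp} becomes
\[
\delta\kappa^2=\sigma^2+\E(\hat X-X)^2,\qquad \delta\kappa\ge\E[\gamma\hat X],\qquad\beta\le1,
\]
with equality in at least one of the two inequalities. The squared error is $\delta\kappa^2-\sigma^2$. These are the two regimes of \cite[Thm.~II.3]{TAH}, including the interpolating one, now for every law satisfying (Q) and (U).

\subsection{An Application to Noiseless Compressive Sensing}
For a subset $T$ of the unit sphere, let $\omega(T)=\E\sup_{w\in T}h^Tw$. Jensen's inequality gives $\Ec(T)\ge1-\omega(T)/\sqrt m$. Theorem \ref{thm:rsv} therefore extends Gordon's escape theorem \cite{Gor}, with its sharp constant.

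\begin{cor}
If $B$ is as in Theorem \ref{thm:rsv}, then for every sequence of nonempty subsets $T$ of the unit sphere,
\[
\inf_{w\in T}\|Bw\|\ge\sqrt m-\omega(T)-o_P(\sqrt n).
\]
\end{cor}

Let $T$ consist of the unit vectors in the descent cone of $f$ at $x_0$. If $m\ge(1+\eps)\omega(T)^2$, the kernel of $B$ misses $T$ with probability tending to one. Minimizing $f$ subject to $Bx=Bx_0$ then recovers $x_0$ exactly.

\appendices

\section{Proof of Theorem \ref{thm:rsv}}\label{app:rsv}

We use without further reference the following standard tools, all found in \cite{BLM}: symmetrization and contraction, the bounded differences inequality, the Gaussian Poincar\'e inequality, and Sudakov's minoration. The last says that a set of Gaussian width $\omega$ has an $\eta$-net of cardinality at most $\exp(C\omega^2/\eta^2)$, with $C$ absolute. Infima of continuous functions may be taken over countable dense subsets, so they are measurable.

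\subsection{Most Directions are Gaussian}

For $r>0$ define a seminorm on $\R^n$ by
\begin{equation}\label{eq:N}
N_r(v):=\sup_{\|x\|\le r}\Big|\E\big[(b^Tv-\ii\,x^Tv)\,e^{\ii b^Tx}\big]\Big| .
\end{equation}
By isotropy, $N_r(v)\le(1+r)\|v\|$. If $b$ is Gaussian, then $N_r$ vanishes identically, by integration by parts.

\begin{prop}\label{prop:stein}
If $b$ is isotropic and satisfies (Q), then $\E N_r(h)=o(\sqrt n)$ for every fixed $r$.
\end{prop}

The point is that the maximizer $x$ in \eqref{eq:N} may depend on $h$ arbitrarily. We show that, after a small amount of information about the pair $(h,x)$ is revealed, its projections on $b$ are jointly Gaussian.

\begin{IEEEproof}
Put $\Psi(v,x)=n^{-1/2}\E[(b^Tv-\ii x^Tv)e^{\ii b^Tx}]$. Suppose the claim fails. Along a subsequence there are then $c>0$ and a measurable map $x(h)$ with $\|x(h)\|\le r$ and $\E|\Psi(h,x(h))|\ge2c$.

\vspace{4pt}
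\textbf{Selecting bad pairs.}
The variable $\Psi(h,x(h))$ has a bounded second moment. Hence the event
\[
|\Psi(h,x(h))|\ge c,\qquad \big|\|h\|^2/n-1\big|\le n^{-1/4}
\]
has probability at least some $c'>0$ for large $n$. On this event the triple $(\Psi(h,x(h)),\|x(h)\|^2,h^Tx(h)/\sqrt n)$ lies in a bounded subset of $\mathbb C\times\R^2$. Cut that set into at most $n$ cells of diameter $O(n^{-1/4})$. Condition on the event and on the most likely cell, which together have probability at least $c'/n$.

Let $\pi$ be the conditional law of $(h,\sqrt n\,x(h))$ on $\R^{2n}$, and let $Z=(Z_1,Z_2)\sim\pi$ be independent of $b$. With $K=2+r^2$ we have:
\begin{itemize}
\item[(a)] $\|Z\|^2\le Kn$ and $\|Z_2\|\le r\sqrt n$, and each $Z_j^TZ_k/n$ is constant up to $o(1)$, uniformly on the support of $\pi$;
\item[(b)] $\KL(\mathrm{law}(Z_1)\,\|\,\Nn(0,I_n))\le\log(n/c')$;
\item[(c)] $|\E\Psi(Z_1,Z_2/\sqrt n)|\ge c-o(1)$.
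\end{itemize}

\vspace{4pt}
\textbf{Adding side information.}
For $\lambda>0$ let $Y=\lambda Z+\sqrt\lambda\,W$, where $W\sim\Nn(0,I_{2n})$ is independent of $(Z,b)$. For $\eta\in\R^{2n}$ define
\[
\pi_\eta(dz)\propto e^{\eta^Tz-\lambda\|z\|^2/2}\,\pi(dz),
\]
with mean $\bar z(\eta)=(\bar z_1(\eta),\bar z_2(\eta))$ and covariance matrix $C(\eta)$. The law of $Z$ given $(b,Y)$ is $\pi_Y$. We use the basic identity of stochastic localization \cite{Eld20,EM}, valid for every bounded random vector $Z$:
\[
\frac{d}{d\lambda}\,\E\tr C(Y)=-\E\|C(Y)\|_F^2 .
\]
Fix $\lambda_0>0$. Since $0\le\tr C\le Kn$, we can choose $\lambda\in[\lambda_0,2\lambda_0]$, depending on $n$, such that
\begin{equation}\label{eq:frob}
\E\|C(Y)\|_F^2\le Kn/\lambda_0 .
\end{equation}

The mutual information satisfies $I(Z_1;Y)\le I(Z;Y)\le\lambda\E\|Z\|^2/2\le\lambda_0Kn$. The squared norm of the mean of any law is at most twice its divergence from $\Nn(0,I_n)$. Apply this to the law of $Z_1$ given $Y$, and use the chain rule and (b):
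\begin{equation}\label{eq:mean}
\E\|\bar z_1(Y)\|^2\le2I(Z_1;Y)+2\log(n/c')\le2\lambda_0Kn+o(n).
\end{equation}

\vspace{4pt}
\textbf{Shifting the observation.}
Fix $\theta\in\R^2$. In this step and the next, constants may depend on $\theta,\lambda_0,r$. Write $z_\theta=\theta_1z_1+\theta_2z_2\in\R^n$, and let $\bar z_\theta(\eta)$ and $C_\theta(\eta)$ be its mean and covariance under $\pi_\eta$. Then $\|C_\theta\|_F\le\|\theta\|^2\|C\|_F$ and $\tr C_\theta=O(n)$. Define
\[
u=\frac{(\theta_1b,\theta_2b)}{\sqrt n},\qquad
F_1(b,\eta)=\frac{|b^TC_\theta(\eta)b-\tr C_\theta(\eta)|}{n},\qquad
F_2(b,\eta)=\frac{\|C_\theta(\eta)b\|}{\sqrt n},
\]
and let $\Bc=\{\|b\|^2\le2n\}$. By (Q), $\Pb(\Bc)\to1$.

We first estimate $F_1$ and $F_2$ at the point $Y$, which is independent of $b$. Isotropy and \eqref{eq:frob} give
\[
\E F_2(b,Y)^2=\E\|C_\theta(Y)\|_F^2/n=O(1).
\]
On $\Bc$ we have $F_1\le\sqrt2F_2+O(1)$, so $\one_\Bc F_1(b,Y)$ is bounded in $L^2$. Next, split $C_\theta(Y)$ into its spectral parts with eigenvalues at most $L$ and greater than $L$. The second part has trace at most $\|C_\theta(Y)\|_F^2/L$. Hence
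\[
\E F_1(b,Y)\le L\Delta_n+\frac{2\,\E\|C_\theta(Y)\|_F^2}{Ln}\le L\Delta_n+O(1/L).
\]
Thus $\one_\Bc F_1(b,Y)$ tends to zero in $L^1$, and by interpolation also in $L^{4/3}$.

Now we move from $Y$ to $Y+tu$, for $0\le t\le1$. Given $(b,Z)$, this is a shift of $W$ by $tu/\sqrt\lambda$. For $F\ge0$ we therefore have
\[
\E[\one_\Bc F(b,Y+tu)]=\E[\one_\Bc F(b,Y)\rho_t],\qquad \rho_t=\exp\Big(\frac{t\,u^TW}{\sqrt\lambda}-\frac{t^2\|u\|^2}{2\lambda}\Big).
\]
On $\Bc$, $\E[\rho_t^4\mid b]=e^{6t^2\|u\|^2/\lambda}\le e^{12\|\theta\|^2/\lambda_0}$. H\"older's inequality gives, uniformly in $t\in[0,1]$,
\begin{equation}\label{eq:shift}
\E[\one_\Bc F_1(b,Y+tu)]\to0,\qquad \E[\one_\Bc F_2(b,Y+tu)]=O(1).
\end{equation}

\vspace{4pt}
\textbf{A conditional central limit theorem.}
Since $u^Tz=b^Tz_\theta/\sqrt n$, we have
\[
\frac d{dt}\bar z_\theta(Y+tu)=\frac{C_\theta(Y+tu)\,b}{\sqrt n}.
\]
So \eqref{eq:shift} yields $\E[\one_\Bc\|\bar z_\theta(Y+tu)-\bar z_\theta(Y)\|]=O(1)$. By (a), the sum $(\tr C_\theta(\eta)+\|\bar z_\theta(\eta)\|^2)/n$ is constant up to $o(1)$, uniformly in $\eta$. Also $\|\bar z_\theta\|=O(\sqrt n)$. Therefore
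\begin{equation}\label{eq:trace}
\frac1n\,\E\big[\one_\Bc\,|\tr C_\theta(Y+tu)-\tr C_\theta(Y)|\big]\to0\quad\text{uniformly in }t\in[0,1].
\end{equation}

Consider the cumulant generating function $\Lambda(t)=\log\int e^{tu^T(z-\bar z(Y))}\pi_Y(dz)$. It satisfies
\[
\Lambda(0)=\Lambda'(0)=0,\qquad\Lambda''(t)=b^TC_\theta(Y+tu)b/n .
\]
By \eqref{eq:shift} and \eqref{eq:trace},
\[
\Lambda(1)=\int_0^1(1-t)\Lambda''(t)\,dt=\frac{\tr C_\theta(Y)}{2n}+o_P(1).
\]
To restate this, define
\[
\xi_j=\frac{b^T(Z_j-\bar z_j(Y))}{\sqrt n},\qquad
\Gamma_{jk}=\frac1n\E\big[(Z_j-\bar z_j(Y))^T(Z_k-\bar z_k(Y))\,\big|\,Y\big]\qquad(j,k\in\{1,2\}).
\]
The matrix $\Gamma$ is bounded, and we have shown that for every fixed $\theta\in\R^2$,
\begin{equation}\label{eq:mgf}
\log\E\big[e^{\theta^T\xi}\,\big|\,b,Y\big]-\tfrac12\theta^T\Gamma\theta\rP0 .
\end{equation}

We deduce that
\begin{equation}\label{eq:condstein}
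\E\big[(\xi_1-\ii\Gamma_{12})e^{\ii\xi_2}\,\big|\,b,Y\big]\to0\quad\text{in }L^1 .
\end{equation}
Every subsequence has a further subsequence along which \eqref{eq:mgf} holds almost surely for all rational $\theta$. Fix such an outcome, and consider any further subsequence along which $\Gamma$ converges, say to $\Gamma_\infty$. By convexity, the conditional moment generating functions converge everywhere to that of $\Nn(0,\Gamma_\infty)$. The conditional laws of $\xi$ thus converge weakly to $\Nn(0,\Gamma_\infty)$, with $\xi_1$ uniformly integrable. Gaussian integration by parts shows that the left side of \eqref{eq:condstein} tends to zero. This proves convergence in probability. Convergence in $L^1$ follows because $\E\xi_1^2\le K$.

\vspace{4pt}
\textbf{The contradiction.}
By definition,
\[
\E\Psi(Z_1,Z_2/\sqrt n)=\E\Big[\Big(\frac{b^TZ_1}{\sqrt n}-\ii\frac{Z_1^TZ_2}{n}\Big)e^{\ii\xi_2}\,e^{\ii b^T\bar z_2(Y)/\sqrt n}\Big].
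\]
The last factor is a function of $(b,Y)$ of modulus one. We have $b^TZ_1/\sqrt n=\xi_1+b^T\bar z_1(Y)/\sqrt n$. By (a), we also have $Z_1^TZ_2/n=\Gamma_{12}+\bar z_1(Y)^T\bar z_2(Y)/n+o(1)$. Using \eqref{eq:condstein}, isotropy and \eqref{eq:mean},
\[
|\E\Psi(Z_1,Z_2/\sqrt n)|\le(1+r)\Big(\frac{\E\|\bar z_1(Y)\|^2}{n}\Big)^{1/2}+o(1)\le(1+r)\sqrt{2\lambda_0K}+o(1).
\]
For small $\lambda_0$ this contradicts (c).
\end{IEEEproof}

\subsection{A Key Decomposition}

By Proposition \ref{prop:stein} we can choose $r_n\to\infty$ so slowly that $N:=N_{r_n}$ satisfies $\omega_n:=\E N(h)/\sqrt n\to0$.

\begin{lem}\label{lem:dec}
There are $\eta_n\to0$ and finite sets $\Pc\subset\Bb$ with $\log|\Pc|=o(n)$ such that the following holds. For every $w\in\Bb$ there are $p\in\Pc$ and $q\in\Bb$ with
\begin{equation}\label{eq:dec}
\|w-p-q\|\le\eta_n,\qquad N(q)\le\eta_n,\qquad|p^Tq|\le\eta_n .
\end{equation}
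\end{lem}

\begin{IEEEproof}
By a diagonal argument, it suffices to obtain the three bounds with $2\eta$ in place of $\eta_n$, for each fixed $\eta\in(0,1)$ and all large $n$. Let $k=\lceil\eta^{-2}\rceil$ and $\eps_n=\max\{\sqrt{\omega_n},1/n\}$. Define the closed convex sets
\[
Q_j=\{v:N(v)\le2^{-j}\eps_n\},\qquad 0\le j\le k.
\]
The numbers $d_j=\mathrm{dist}(w,Q_j)^2$ are nondecreasing and lie in $[0,1]$. Hence $d_j-d_{j-1}\le\eta^2$ for some $j\ge1$. Let $q$ be the Euclidean projection of $w$ onto this $Q_j$, and let $p'=w-q$. Then
\begin{equation}\label{eq:proj}
p'^Tv\le p'^Tq\qquad\text{for all }v\in Q_j .
\end{equation}
Taking $v=0$ gives $p'^Tq\ge0$, so $\|p'\|^2+\|q\|^2\le1$. Since $(1+\eta)q\in Q_{j-1}$,
\[
d_{j-1}\le\|p'-\eta q\|^2\le d_j-2\eta\,p'^Tq+\eta^2 .
\]
It follows that $0\le p'^Tq\le\eta$.

By \eqref{eq:proj}, $p'$ belongs to the set
\[
\mathcal K=\{p\in\Bb:p^Tv\le1\text{ for all }v\in Q_k\},
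\]
which does not depend on $w$. By scaling, $\sup_{p\in\mathcal K}p^Th\le2^kN(h)/\eps_n$. So the Gaussian width of $\mathcal K$ is at most $2^k\omega_n\sqrt n/\eps_n=o(\sqrt n)$. Sudakov's minoration provides an $\eta$-net $\Pc\subset\mathcal K$ with $\log|\Pc|=o(n)$. Take $p\in\Pc$ within distance $\eta$ of $p'$.
\end{IEEEproof}

Call a pair $(p,q)\in\Bb\times\Bb$ \emph{admissible} if it satisfies the last two bounds in \eqref{eq:dec}.

\begin{lem}\label{lem:clt}
Fix $k$ and a bounded continuous function $H:\R^{k+1}\to\R$. Uniformly over admissible pairs $(p,q^1),\dots,(p,q^k)$,
\[
\E H(b^Tp,\,b^Tq^1,\dots,b^Tq^k)-\E H(b^Tp,\,h^Tq^1,\dots,h^Tq^k)\to0 .
\]
The same holds, for the same pairs, if $b$ is replaced by a standard Gaussian vector independent of $h$.
\end{lem}

\begin{IEEEproof}
Take any sequence of such pairs, and fix $t\in\R$ and $\theta\in\R^k$. Put $q=\sum_l\theta_lq^l$, so that $N(q)\to0$ and $p^Tq\to0$. For $0\le s\le1$ let $\varphi(s)=\E e^{\ii b^T(tp+sq)}$. For large $n$ we have $\|tp+sq\|\le r_n$. Thus \eqref{eq:N} gives, uniformly in $s$,
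\[
\varphi'(s)=-(tp+sq)^Tq\,\varphi(s)+O(N(q))=-s\|q\|^2\varphi(s)+o(1).
\]
Hence $\varphi(1)=e^{-\|q\|^2/2}\varphi(0)+o(1)$. So the characteristic functions of the two vectors in the statement differ by $o(1)$ at each point. Both sequences are tight by isotropy, and the claim follows by passing to weakly convergent subsequences. For Gaussian $b$ the same computation applies, without the term $O(N(q))$.
\end{IEEEproof}

\subsection{Replacing the Rows}

Let $h_i^T$ be the rows of $G$, taken independent of $B$. For $L\ge1$ define
\[
\ell(t)=\min\{t^2,L\},\qquad V(B,T)=\inf_{w\in T}\frac1m\sum_i\ell(b_i^Tw).
\]
Let $\varepsilon_L$ be the supremum of $\E((b^Tp+h^Tq)^2-L)_+$ over all $n$ and all $p,q\in\Bb$. By (U), $\varepsilon_L\to0$ as $L\to\infty$. Until the last step $L$ is fixed, and every $o(1)$ is uniform over the sets involved.

\vspace{4pt}
\textbf{Truncation.}
Let $\zeta_1,\dots,\zeta_m$ be independent random functions on a countable set, with $\E(\zeta_i(w)^2-L)_+\le\varepsilon_L$ for all $i$ and $w$. We claim that
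\begin{equation}\label{eq:trunc}
0\le\E\inf_w\frac1m\sum_i\zeta_i(w)^2-\E\inf_w\frac1m\sum_i\ell(\zeta_i(w))\le\varepsilon_L .
\end{equation}
Truncate one summand at a time. Let $\zeta$ be the current function and let $H\ge0$ be the sum of the other terms, which is independent of $\zeta$. Then
\[
\inf(H+\ell(\zeta))=\min\{\inf(H+\zeta^2),\ \inf H+L\}.
\]
Choose $w_0$, depending only on $H$, with $H(w_0)\le\inf H+\eps$. Then $\inf(H+\zeta^2)\le\inf H+\eps+\zeta(w_0)^2$. So this step lowers the infimum by at most $\eps+(\zeta(w_0)^2-L)_+$. Taking expectations and letting $\eps\to0$ proves \eqref{eq:trunc}. In particular,
\begin{equation}\label{eq:trunc2}
\E|\sm(B,T)^2-V(B,T)|\le\varepsilon_L .
\end{equation}

\vspace{4pt}
\textbf{Continuity.}
Symmetrization, contraction and isotropy give
\begin{equation}\label{eq:l1}
\E\sup_{v\in\Bb}\frac1m\sum_i|b_i^Tv|\le1+2\sqrt{n/m},
\end{equation}
and the same bound holds for the $h_i$. Since $\ell$ is $2\sqrt L$-Lipschitz, moving $T$ by $\eps$ in Hausdorff distance changes $V(B,T)$ by $O(\sqrt L\,\eps)$ in $L^1$.

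\vspace{4pt}
\textbf{Freezing the non-Gaussian part.}
Fix $T\subset\Bb$, and choose a pair $(p,q)$ as in \eqref{eq:dec} for each $w\in T$. Let $T_p$ be the set of those $q$ that occur with a given $p$, and discard the $p$ for which $T_p$ is empty. The union of the sets $p+T_p$ is within Hausdorff distance $\eta_n$ of $T$. Hence
\[
\E\big|V(B,T)-\min_pV(B,p+T_p)\big|=o(1).
\]
Changing one row changes $V$ by at most $L/m$. By bounded differences,
\[
\E\max_p|V(B,p+T_p)-\E V(B,p+T_p)|\le L\sqrt{\frac{\log(2|\Pc|)}{2m}}=o(1).
\]
We conclude that
\begin{equation}\label{eq:freeze}
\E\big|V(B,T)-\min_p\E V(B,p+T_p)\big|=o(1).
\end{equation}

\vspace{4pt}
\textbf{Replacing the Gaussian part.}
We show that, uniformly in $p$,
\begin{equation}\label{eq:lind}
\E V(B,p+T_p)=\E\inf_{q\in T_p}\frac1m\sum_i\ell(b_i^Tp+h_i^Tq)+o(1).
\end{equation}
Fix $\eps\in(0,1)$ and $\vartheta>0$. Replace $T_p$ by an $\eps$-net $T'\subset T_p$ with at most $(3/\eps)^n$ points. By \eqref{eq:l1} this costs $O(\sqrt L\,\eps)$ on each side. Next replace each minimum $\min_q\frac1m\sum_i\ell(\cdot)$ by the free energy
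\[
-\frac1{\vartheta m}\log\sum_{q\in T'}\exp\Big(-\vartheta\sum_i\ell(\cdot)\Big).
\]
This costs at most $n\log(3/\eps)/(\vartheta m)$.

Now change $b_i^Tq$ into $h_i^Tq$, one row at a time. Let $\langle\cdot\rangle$ be the Gibbs average on $T'$ defined by the other $m-1$ rows. It is independent of $(b_i,h_i)$. The expected free energy changes by $\pm1/(\vartheta m)$ times
\begin{equation}\label{eq:step}
\E\log\big\langle e^{-\vartheta\ell(b_i^Tp+b_i^Tq)}\big\rangle-\E\log\big\langle e^{-\vartheta\ell(b_i^Tp+h_i^Tq)}\big\rangle .
\end{equation}
Both averages lie in $[e^{-\vartheta L},1]$, where the logarithm is a uniform limit of polynomials. The $k$th power of either average is an average over $k$ independent draws $q^1,\dots,q^k$ from the Gibbs measure. Every pair $(p,q^l)$ is admissible. By Lemma \ref{lem:clt}, the expected $k$th powers differ by $o(1)$, uniformly in the Gibbs measure. So \eqref{eq:step} is $o(1)$, uniformly in $i$. Sum over $i$, and let $n\to\infty$, then $\vartheta\to\infty$, then $\eps\to0$. This proves \eqref{eq:lind}.

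\vspace{4pt}
\textbf{Using rotation invariance.}
By \eqref{eq:trunc}, the expectation on the right of \eqref{eq:lind} is within $\varepsilon_L$ of $\E\inf_{q\in T_p}\|Bp+Gq\|^2/m$. Condition on $B$ and rotate $Bp$ to the first axis $e_1$ of $\R^m$. This leaves the law of $G$ unchanged, so
\[
\E\inf_{q\in T_p}\frac{\|Bp+Gq\|^2}{m}=\E\,\phi_p\Big(\frac{\|Bp\|}{\sqrt m}\Big),\qquad
\phi_p(\varrho):=\E\inf_{q\in T_p}\Big\|\varrho e_1+\frac{Gq}{\sqrt m}\Big\|^2 .
\]
The infimum of the norm is $1$-Lipschitz in $\varrho$, and its expectation is at most $\varrho+1$. Hence
\[
|\phi_p(\varrho)-\phi_p(\varrho')|\le|\varrho^2-\varrho'^2|+2|\varrho^2-\varrho'^2|^{1/2}\qquad(\varrho,\varrho'\ge0).
\]
By (U), $\sup_{p\in\Bb}\E|\,\|Bp\|^2/m-\|p\|^2|\to0$. Thus $\E\phi_p(\|Bp\|/\sqrt m)=\phi_p(\|p\|)+o(1)$.

Put $c_T=\min_p\phi_p(\|p\|)$, which does not depend on $L$. Combining the last estimate with \eqref{eq:trunc2}, \eqref{eq:freeze} and \eqref{eq:lind} gives
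\[
\E|\sm(B,T)^2-c_T|\le2\varepsilon_L+o(1).
\]
Let $L\to\infty$. Then $\sup_T\E|\sm(B,T)^2-c_T|\to0$. By the last sentence of Lemma \ref{lem:clt}, all of this subsection also applies to a Gaussian matrix in place of $B$, with the same sets $T_p$ and the same $c_T$. This proves \eqref{eq:rsv}.

\subsection{Applying the cGMT}

By homogeneity, \eqref{eq:rsv} holds for sets in a ball of any fixed radius. It gives $\sm(B,T)=\sm(G,T)+o_P(1)$, and we may replace $T$ by its closure. Let $h'\sim\Nn(0,I_m)$ be independent of $h$, and put
\[
X=\min_{w\in T}\frac{(\|h'\|\,\|w\|-h^Tw)_+}{\sqrt m}.
\]
The convex Gaussian min-max theorem \cite[Thm.~3]{TOH}, applied to $\min_{w\in T}\max_{\|u\|\le1}u^TGw$, states the following for compact $T$ and every $t$:
\[
\Pb(\sm(G,T)<t)\le2\,\Pb(X\le t),\qquad\text{and}\qquad\Pb(\sm(G,T)>t)\le2\,\Pb(X\ge t)\ \text{ if $T$ is convex.}
\]
We have $\|h'\|/\sqrt m\rP1$, and the infimum that defines $\Ec(T)$ is $O(m^{-1/2})$-Lipschitz in $h$. So $X=\Ec(T)+o_P(1)$. This completes the proof of Theorem \ref{thm:rsv}.

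\section{Proof of Theorems \ref{thm:equiv} and \ref{thm:error}}\label{app:main}

\subsection{Theorem \ref{thm:equiv}}

\textbf{Treating the residual as a coordinate.}
For a bounded sequence of nonempty sets $S'$ define
\[
u(S')=\inf_{x\in S'}\frac{\|\mathbf y-Ax\|}{\sqrt m}.
\]
Let $u^\lin(S')$ be the same quantity in the linear model, and let $\bar u(S')=(\E\,u^\lin(S')^2)^{1/2}$. We claim that
\begin{equation}\label{eq:u}
u(S')-\bar u(S')\rP0,\qquad u^\lin(S')-\bar u(S')\rP0 .
\end{equation}
Passing to a subsequence, we may assume that $\sigma$ converges. Put $e=y-a^Tx_*$, so that $\E[ea]=0$ and $\E e^2=\sigma^2$.

Suppose that the limit of $\sigma$ is positive. Then $b=(a,e/\sigma)\in\R^{n+1}$ is isotropic, and its squared marginals are uniformly integrable. It also satisfies (Q). Indeed, if $\|M\|_{\rm op}\le1$, the terms of $b^TMb-\tr M$ that involve the last coordinate have $L^1$ norm at most $4$. Since $\mathbf y-Ax=B(x_*-x,\sigma)$, the claim is Theorem \ref{thm:rsv} for $T=\{(x_*-x,\sigma):x\in S'\}$.

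If instead $\sigma\to0$, then $\|\mathbf y-Ax_*\|/\sqrt m$ and $\sigma\|z\|/\sqrt m$ tend to zero in $L^2$. The claim is then Theorem \ref{thm:rsv} for $b=a$ and $T=x_*-S'$.

\vspace{4pt}
\textbf{Slicing the regularizer.}
Subtract a constant so that $\inf_Sf=0$, and put $S_t=\{x\in S:f(x)\le t\}$ for $t>0$. For any nonnegative set function $u'$ that does not increase when the set grows, define
\[
J(u')=\inf_{t>0}\big[\Phi(u'(S_t))+t\big].
\]
Then $\inf_S\Lc=J(u)$ and $\inf_S\Lc^\lin=J(u^\lin)$. Suppose that $u'(S_\eps)\le K$, and let $k=\lceil\Phi(K)/\eps\rceil+1$. Levels $t>k\eps$ do worse than $t=\eps$, and any other level can be rounded up to a multiple of $\eps$. Therefore
\begin{equation}\label{eq:slice}
J(u')\le\min_{1\le j\le k}\big[\Phi(u'(S_{j\eps}))+j\eps\big]\le J(u')+\eps .
\end{equation}
The function $\bar u$ is bounded by a constant on subsets of $S$. Apply \eqref{eq:u} to the finitely many sets $S_{j\eps}$, and let $\eps\to0$. This proves (i), with $v_n=J(\bar u)$.

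\vspace{4pt}
\textbf{Transferring solutions.}
Let $D$ lie in the ball of radius $R-1$ about $x_*$, and let $S$ be the concentric ball of radius $R$. If $f$ has a bounded domain, take $R$ so large that $S$ contains it. We claim that, for each $c>0$,
\begin{equation}\label{eq:local}
\inf_{x\notin D}\Lc>\inf\Lc+c\quad\Longleftrightarrow\quad\inf_{S\setminus D}\Lc>\inf_S\Lc+c,
\end{equation}
and likewise for $\Lc^\lin$. This is immediate for a bounded domain. For convex $f$, the left side forces $\inf\Lc=\inf_S\Lc$, which gives the right side. Conversely, assume the right side. It then holds with some $c'>c$ as well. The convex set $\{\Lc\le\inf_S\Lc+c'\}$ meets $S$, and does so only inside $D$. It therefore misses the shell $R-1<\|x-x_*\|\le R$, and so it is contained in $D$. This gives the left side.

If $f\equiv+\infty$ on $S$ or on $S\setminus D$, the right side of \eqref{eq:local} is deterministic and is the same for both objectives. Otherwise, apply (i) to $S$ and to $S\setminus D$. For either objective, trapping is then equivalent to $\liminf(v_n(S\setminus D)-v_n(S))>0$. This proves (ii).

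\subsection{Theorem \ref{thm:error}}

\textbf{The auxiliary optimization.}
Define
\[
\varrho(w)=\sqrt{\sigma^2+\|w\|^2},\qquad\chi(w)=\varrho(w)-\frac{h^Tw}{\sqrt m},\qquad\Ac(x_*+w)=\Phi(\chi(w))+f(x_*+w).
\]
Put $u^{\rm aux}(S')=\inf_{x\in S'}\chi(x-x_*)_+$. This is $O(m^{-1/2})$-Lipschitz in $h$, so it concentrates around its mean. For $T=\{(x_*-x,\sigma):x\in S'\}$, that mean is $\Ec(T)+O(m^{-1/2})$. By Theorem \ref{thm:rsv}, $u(S')\ge u^{\rm aux}(S')-o_P(1)$, with equality up to $o_P(1)$ when $S'$ is convex. Now apply \eqref{eq:slice}. For every bounded $S$ that meets the domain of $f$,
\begin{equation}\label{eq:AO}
\inf_S\Lc\ge\inf_S\Ac-o_P(1),\qquad\text{and}\qquad\inf_S\Lc=\inf_S\Ac+o_P(1)\ \text{ if $S$ is convex.}
\end{equation}

\vspace{4pt}
\textbf{Analysis of the auxiliary optimization.}
Proximal maps are non-expansive, so $\hat w$ is a $(\tau/\sqrt m)$-Lipschitz function of $h$. By the Gaussian Poincar\'e inequality, each of $\|\hat w\|$, $\psi(x_*+\hat w)$ and $h^T\hat w/\sqrt m$ has variance $O(1/m)$. Together with \eqref{eq:fp}, this gives
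\[
\varrho(\hat w)=\tau+o_P(1),\qquad\chi(\hat w)=t+o_P(1).
\]
Note also that $t$ and $\beta$ are bounded, and that $\tau\ge c/2$ for large $n$.

Let $R=C+2$, and work on the event $\|\hat w\|\le R-3/2$, whose probability tends to one. On the ball $\|w\|\le R$, the Hessian of $\varrho$ is at least $\sigma^2(\sigma^2+R^2)^{-3/2}I\succeq2c_0I$, for a constant $c_0>0$. Uniformly on this ball,
\begin{align*}
\Phi(\chi(w))-\Phi(\chi(\hat w))&\ge\beta\big(\chi(w)-\chi(\hat w)\big)-o_P(1),\\
\chi(w)-\chi(\hat w)&\ge\Big(\frac{\hat w}{\varrho(\hat w)}-\frac h{\sqrt m}\Big)^T(w-\hat w)+c_0\|w-\hat w\|^2,\\
f(x_*+w)-f(x_*+\hat w)&\ge\beta\Big(\frac h{\sqrt m}-\frac{\hat w}{\tau}\Big)^T(w-\hat w).
\end{align*}
The first line uses $\beta\in\partial\Phi(t)$. The third is the optimality condition for \eqref{eq:what}. When the three are combined, the linear terms cancel up to $o_P(1)$, and
\begin{equation}\label{eq:growth}
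\Ac(x_*+w)\ge\Ac(x_*+\hat w)+c\,c_0\|w-\hat w\|^2-o_P(1)\qquad(\|w\|\le R).
\end{equation}

\vspace{4pt}
\textbf{Back to the LASSO.}
Fix $\eps\in(0,1)$. Let $S$ be the ball of radius $R$ about $x_*$, and let
\[
D=\{x:\|x-x_*\|\le R-1,\ |\psi(x)-\E\psi(x_*+\hat w)|<\eps\}.
\]
With probability tending to one, every point of $S\setminus D$ is at distance at least $\eps/2$ from $x_*+\hat w$. By \eqref{eq:AO} and \eqref{eq:growth},
\[
\inf_{S\setminus D}\Lc\ge\Ac(x_*+\hat w)+\frac{c\,c_0\eps^2}4-o_P(1)\ge\inf_S\Lc+\frac{c\,c_0\eps^2}4-o_P(1).
\]
By \eqref{eq:local}, $D$ traps $\Lc$. Since $\Lc$ is lower semicontinuous and $D$ is bounded, a minimizer exists with probability tending to one, and all minimizers lie in $D$. This proves the statement about $\psi$. For the error, take $\psi(x)=\|x-x_*\|$ and use $(\E\|\hat w\|)^2=\tau^2-\sigma^2+o(1)$.

\section{Proof of Theorem \ref{thm:nec}}\label{app:nec}

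Here $x_*=0$ and $\sigma=1$. Fix $\kappa>0$ and any sequence of subspaces. Let $P$ be the orthogonal projector onto the subspace, and let $k$ be its rank. The minimizer of $\Lc$ over the subspace satisfies $\kappa\|x\|^2\le\|\mathbf y\|^2/m$. So it lies in the ball of radius $2/\sqrt\kappa$ with probability tending to one. Twice the optimal value is
\[
\frac1m\,\mathbf y^T\Big(I+\frac{APA^T}{\kappa m}\Big)^{-1}\mathbf y .
\]
Call its expectation $s$, and let $s^\lin$ be the corresponding number for $G$. Twice the optimal value, with or without the ball constraint, is at most $\|\mathbf y\|^2/m$. The hypothesis therefore gives $s-s^\lin\to0$.

Let $A_-$ be $A$ without its first row $a_1^T$, and define
\[
R=P\Big(\kappa I+\frac{PA_-^TA_-P}{m}\Big)^{-1}P,\qquad X=\frac{a_1^TRa_1}{m}.
\]
By exchangeability of the rows and the Schur complement formula, $s=\E[1/(1+X)]$. Comparing nonzero eigenvalues gives
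\[
\kappa\tr R=k-(m-1)+\tr\Big(I+\frac{A_-PA_-^T}{\kappa m}\Big)^{-1}.
\]
By interlacing and isotropy, $\E X=(k/m-1+s)/\kappa+O(1/m)$. The same relations hold for $G$. Consequently the Jensen gap
\[
s-\frac1{1+\E X}=\frac1{(1+\E X)^2}\,\E\frac{(X-\E X)^2}{1+X}
\]
differs from its Gaussian counterpart by $o(1)$.

The Gaussian gap tends to zero, because in that case $\mathrm{Var}(X)=O(1/m)$. Indeed, the variance of $X$ given $R$ is at most $2n/(\kappa m)^2$, and changing one row changes $\tr R$ by at most $2/\kappa$. So the gap for $A$ also tends to zero. Since $\E X\le n/(\kappa m)$, the Cauchy--Schwarz inequality gives $\E|X-\E X|\to0$.

Finally, $0\preceq P-\kappa R\preceq PA_-^TA_-P/(\kappa m)$. Hence $\E|a_1^TPa_1/m-\kappa X|\le k/(\kappa m)$, and so
\[
\limsup_n\frac1m\E|a^TPa-\tr P|\le\frac{2}{\kappa\delta}.
\]
Let $\kappa\to\infty$. Since the sequence of projectors was arbitrary, (Q) holds with the supremum restricted to projectors. A matrix with $0\preceq M\preceq I$ is the average $\int_0^1\one_{(t,1]}(M)\,dt$ of its spectral projectors. The symmetric part of any $M$ with $\|M\|_{\rm op}\le1$ is a difference of two such matrices. This proves (Q).

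\section{Proofs for Section \ref{sec:ex}}\label{app:ex}

Let the entries of $a$ be i.i.d.\ copies of $\xi$, with $\E\xi=0$ and $\E\xi^2=1$.

\vspace{4pt}
\textbf{The two conditions.}
Let $M$ be symmetric with $\|M\|_{\rm op}\le1$. The off-diagonal part of $a^TMa$ has mean zero and variance at most $2n$. Truncating $\xi^2$ at $L$ shows that the centered diagonal part has $L^1$ norm at most $2n\,\E(\xi^2-L)_++L\sqrt n$. This gives (Q).

For (U), write $\xi$ as the sum of a bounded centered variable and a centered variable of variance at most $\eps$. Then, for every unit vector $v$, $a^Tv$ is the sum of a variable whose fourth moment is bounded in terms of $\eps$ and a variable whose second moment is at most $\eps$. Uniform integrability follows.

\vspace{4pt}
\textbf{The parameters.}
Let $v$ be any sequence of unit vectors orthogonal to $x_0$, and let $J=\{j:|v_j|>\|x_0\|_\infty^{1/2}\}$. Then $|J|\le1/\|x_0\|_\infty$, so the restriction of $x_0$ to $J$ has squared norm at most $\|x_0\|_\infty\to0$.

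By Lindeberg's theorem, the contributions of the coordinates outside $J$ to $a^Tx_0$ and $a^Tv$ are asymptotically jointly Gaussian. Their covariance tends to zero, and they are independent of the coordinates in $J$. So every subsequential weak limit of $(a^Tx_0,a^Tv)$ has the form $(\gamma,\zeta)$, with $\zeta$ centered and independent of $\gamma\sim\Nn(0,1)$.

The continuous mapping theorem and uniform integrability now give
\[
\E[y\,a^Tv]\to0,\qquad\E[y\,a^Tx_0]\to\mu,\qquad\E y^2\to\E g(\gamma)^2 .
\]
Hence $\|x_*-\mu x_0\|\to0$ and $\sigma^2=\E y^2-\|x_*\|^2\to\E g(\gamma)^2-\mu^2$, which is the value in \eqref{eq:mu}.

\end{document}
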